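# Sokal's positivity conjectures for the leading zero of the deformed exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $-\xi(y)$ be the leading zero of $\sum_k x^ky^{k(k-1)/2}/k!$. We prove Sokal's conjectures that $\xi$ is holomorphic in the unit disc and that all its Taylor coefficients are positive. The coefficients tend to $1/e$. We also prove that $1-1/\xi$ has positive coefficients in every degree $n\ge2^{16}$. Together with Sokal's computation of the lower degrees, this gives the strong form of his conjecture. Finally, we prove the analogous positivity for the three-variable Rogers–Ramanujan function when $-1<q\le0$.

## 1. Introduction

The series
$$\widetilde R(x,y,q)=\sum_{k\ge0}\frac{x^ky^{k(k-1)/2}}{(1+q)(1+q+q^2)\cdots(1+q+\dots+q^{k-1})}$$
has a unique root $x=-\xi(y,q)$ that is a formal power series in $y$. Sokal [1] conjectured that $\xi(y,q)$ has positive coefficients for every $q>-1$. He proved this for the partial theta function ($q=0$), using $q$-series identities special to that case. Prellberg [2] then interpreted those coefficients combinatorially.

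The other principal case is $q=1$, the *deformed exponential*. It generates the Tutte polynomials of complete graphs [3] and determines the Whittaker constant [5]. Write
$$E(x,y)=\sum_{k\ge0}\frac{(-x)^k}{k!}y^{k(k-1)/2},\qquad E(\xi(y),y)=0,$$
$$\xi=\sum_{n\ge0}a_ny^n=1+\tfrac12y+\tfrac12y^2+\tfrac{11}{24}y^3+\cdots,\qquad 1-\frac1\xi=\sum_{n\ge1}p_ny^n .$$
Sokal made three successively stronger conjectures. They are the leading-zero cases of Conjectures 1–3 in Kuznetsov's paper [4].

- **(S1)** Both series converge for $|y|<1$.
- **(S2)** $a_n\ge0$ for all $n$.
- **(S3)** $p_n\ge0$ for all $n$.

**Previous results.** Sokal proved that $\xi$ is holomorphic for $|y|<0.44175$ [4, Theorem 1]. He verified (S2) and (S3) numerically for $n\le65535$, as reported in [4, §1]. Kuznetsov [4] verified their analogues for all higher zeros for $n\le300$. Dovgal, de Panafieu, Ralaivaosaona, Rasendrahasina and Wagner [6] found Airy asymptotics for the zeros as $y\uparrow1$ along the real axis. To my knowledge, all three conjectures have remained open.

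**Theorem 1.** The series $\xi$ is holomorphic in $|y|<1$. There $\xi(y)$ is a simple zero of $E(\cdot,y)$, and $\operatorname{Re}\xi\ge0.64$. For every $n\ge1$,
$$0.015<2/e-0.72\le a_n\le0.72 .$$
In particular, (S1) and (S2) hold.

**Theorem 2.** For every $n\ge65536$ we have $p_n\ge0.8\,n^{-8/3}$.

Theorem 2 and Sokal's computation together give (S3). I have not repeated that computation, and none of the theorems depends on it.

Let $-2.338107\ldots$ be the largest zero of the Airy function $\operatorname{Ai}$. At this zero $\operatorname{Ai}'=0.70121\ldots$ [7, §9.9]. Put
$$\lambda_0=2^{-1/3}\cdot2.338107\ldots=1.85575\ldots.$$

**Theorem 3.** As $n\to\infty$,
$$a_n=\frac1e+\frac{\lambda_0}{e\,\Gamma(1/3)}n^{-2/3}+O(n^{-4/3}),\qquad p_n=\frac{e\lambda_0}{\Gamma(-5/3)}n^{-8/3}+O(n^{-10/3}).$$

**Theorem 4.** For $-1<q\le0$, both $\xi(y,q)$ and $1-1/\xi(y,q)$ have positive coefficients in every positive degree.

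The range $0<q<1$ and the conjectures on higher zeros are not settled here.

**Method.** Carathéodory's inequality bounds the coefficients of a function in terms of a lower bound for its real part. We apply it after subtracting the leading singularity of $\xi$ at $y=1$. This reduces (S2) to holomorphy and the inequality $\operatorname{Re}\xi>1-1/e$ on the unit circle, so it suffices to locate the zero to within about $0.1$. Section 2 does this away from $y=1$. Section 3 does it near $y=1$, by an explicit version of the Chester–Friedman–Ursell cubic change of variable [8].

Throughout, $O^*(c)$ denotes a quantity of modulus at most $c$. Apart from the two Airy constants and $\Gamma(8/3)=1.5045\ldots$, all decimal bounds come from evaluating elementary expressions.

## 2. Away from $y=1$

Let $\Lambda=\{|y|\le1,\ \operatorname{Re}y\le\frac12\}$ and $x_*(y)=\dfrac{2-y}{2(1-y)}$.

**Proposition 5.** For $y\in\Lambda$, the function $E(\cdot,y)$ has exactly one zero in $|x-x_*|\le0.1$. This zero is simple and interior. If moreover $|y|=1$, then $|E|\ge0.003$ on the boundary of this disc.

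*Proof.* Put $X=yx_*$, $u=y/(1-y)$ and $P(x)=1-x+yx^2/2-y^3x^3/6$. Expansion gives
$$P(x_*+d)=-\frac{y^3(2+u^3)}{48}-Dd+\frac y2(1-yX)d^2-\frac{y^3}6d^3,$$
where
$$D=\frac{H(y)}{8(1-y)^2},\qquad H(y)=8-24y+20y^2-4y^4+y^5 .$$
On $\partial\Lambda$ we have $\frac12\le|y|\le1$, $|u|\le1$ and $|X|\le\sqrt3/2$. For $|d|=0.1$ and $x=x_*+d$, it follows that
$$|E-P|\le|y|^2\sum_{k\ge4}0.967^k/k!\le0.045|y|^2.$$
Hence
$$|E(x_*+d,y)+Dd|\le0.122|y|^2\qquad(y\in\partial\Lambda,\ |d|=0.1).\tag{1}$$

We claim that on $\partial\Lambda$,
$$|D|\ge1.25|y|^2,\qquad D/(1-y)\notin(-\infty,0].\tag{2}$$
On the circular arc, put $\beta=|1-y|^2\in[1,4]$. Then
$$8\operatorname{Re}\frac D{1-y}=7+\frac7{2\beta}+\frac{\beta(3-\beta)}2\ge\frac{10}{\sqrt\beta}.$$
Indeed, for $\beta\le3$ we may drop the last term on the left of the inequality. For $\beta\ge3$ the left side is at least $47/8$.

On the segment $y=\frac12+it$, with $t^2\le\frac34$, we have $|1-y|=|y|$ and
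$$H=\tfrac{25}{32}-\tfrac{61}4t^2-\tfrac32t^4-it\left(\tfrac{91}{16}-\tfrac{11}2t^2-t^4\right).$$
Therefore
$$|H|^2\ge0.61+8.5t^2+167t^4+64t^6\ge100(\tfrac14+t^2)^4.$$
For $t>0$ we have $\arg H\in(-\pi,0)$ and $\arg(1-y)^{-3}\in(0,\pi]$. The case $t<0$ is conjugate, and $D>0$ at $t=0$. This proves (2).

By the argument principle, $D$ has no zero in $\Lambda$. By (1), (2) and the maximum principle in $y$, we get $|E(x_*+d,y)+Dd|<|Dd|$ throughout $\Lambda$. Rouché's theorem gives the zero. The last assertion follows from (1) and (2). ∎

## 3. Near $y=1$

Write $\sigma=se^{i\alpha}$ and $\omega=e^{2\pi i/3}$. Define the sectors
$$\Sigma=\{0<s\le1.02,\ |\alpha|\le\pi/6\},\qquad \Sigma'=\{0<s\le0.7,\ |\alpha|\le2\pi/9\}.$$
The second is needed only for Theorem 2. For $|\mu|\le0.1$, put
$$\epsilon=\sigma^3,\quad \lambda=\lambda_0-\frac\sigma6+\frac{\sigma^2}{15}+\mu,\quad \zeta=\lambda\sigma^2,\quad x(\mu,\sigma)=\frac{e^{\zeta-1-\epsilon/2}}{\epsilon}.\tag{3}$$
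The map $\mu\mapsto x(\mu,\sigma)$ is conformal and injective.

**Proposition 6.** For $\sigma\in\Sigma$, the function $\mu\mapsto E(x(\mu,\sigma),e^{-\epsilon})$ has exactly one zero in $|\mu|\le0.1$. This zero is simple and interior.

We shall express $E$ as an integral of
$$f(v)=\exp\left(-\frac{\psi(v)+\zeta v}{\epsilon}\right),\qquad\psi(v)=e^v-1-v-\frac{v^2}2,$$
and compare it with
$$I(\ell)=\int_{\infty\bar\omega}^{\infty\omega}e^{-w^3/6-\ell w}\,dw=2\pi i\,2^{1/3}\operatorname{Ai}(-2^{1/3}\ell).$$
We have $I(\lambda_0)=0$, and $\kappa=I'(\lambda_0)$ satisfies $|\kappa|>6.99$. Since $I''=-2\ell I$, comparison with $\frac12\sinh2|d|$ gives
$$I(\lambda_0+d)/\kappa=d+O^*(0.002)\qquad(|d|\le0.125).\tag{4}$$

### 3.1. A change of variable

Set
$$Y=1-z+\tfrac35z^2,\qquad V(z)=12zY,\qquad J=V'/12=1-2z+\tfrac95z^2 .$$

**Lemma 7.** For $\rho=|z|\le0.4$,
$$\psi(V(z))=288z^3\Big(1+O^*\big(\rho^3(1+1.2\rho+6.7\rho^2)\big)\Big),$$
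$$\log J=-2z-\tfrac15z^2+\tfrac{14}{15}z^3+O^*(3.5\rho^4).$$

*Proof.* Write $\psi(V(z))=288\sum d_kz^k$. The identity $\psi'=\psi+v^2/2$ gives
$$kd_k=12\left(d_{k-1}-2d_{k-2}+\tfrac95d_{k-3}\right)+3[z^{k-3}]JY^2,$$
where
$$JY^2=1-4z+8z^2-9.2z^3+6.72z^4-2.88z^5+0.648z^6 .$$
Thus $d_3=1$, $d_4=d_5=0$ and $d_6=-1$. The next values, rounded to four decimals, are:

| $k$ | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 |
|---|---|---|---|---|---|---|---|---|
| $d_k$ | 1.1657 | 3.6686 | −0.4011 | −6.7680 | 0.6957 | 13.5096 | −0.0592 | −22.1368 |

Since $12(\frac12+\frac24+\frac9{40})<15$, induction gives $|d_k|\le13.6\cdot2^{k-12}$ for $k\ge12$. Hence $\sum_{k\ge8}|d_k|\,0.4^{k-8}<6.7$, which proves the first estimate.

Both reciprocal roots of $J$ have modulus $\sqrt{1.8}$. The remainder in $\log J$ is therefore at most $1.62\rho^4/(1-\sqrt{1.8}\,\rho)\le3.5\rho^4$. ∎

Substitute $v=V(z)$ and $z=\sigma\tau/12$, where $|\tau|\le R:=4.8/s$. Note that $R\ge4.7$. Lemma 7 gives
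$$f(v)\,dv=\sigma\exp\left(-A\tau^3/6+B\tau^2/2-L\tau-\mathcal E\right)d\tau,$$
with
$$A=1+\frac{\lambda\sigma^2}{40}-\frac{7\sigma^3}{2160},\qquad B=\frac{\lambda\sigma}6-\frac{\sigma^2}{360},\qquad L=\lambda+\frac\sigma6 .$$
The holomorphic remainder $\mathcal E$ satisfies both
$$|\mathcal E|\le(s/1.02)^3\eta(|\tau|)\quad\text{and}\quad|\mathcal E|\le0.0273|\tau|^3+0.09,\tag{5}$$
where
$$\eta(t)=10^{-4}\left(1.83t^4+1.024t^6(1+0.102t+0.0485t^2)\right).$$
To complete the cube, put
$$w=A^{1/3}\Big(\tau-\frac BA\Big),\quad \ell=A^{-1/3}\Big(L-\frac{B^2}{2A}\Big),\quad \nu=\frac{A^{1/3}}\sigma\exp\Big(\frac{LB}A-\frac{B^3}{3A^2}\Big).$$
Then
$$\nu f(v)\,dv=e^{-w^3/6-\ell w-\mathcal E}\,dw.\tag{6}$$

**Lemma 8.** Let $\sigma\in\Sigma\cup\Sigma'$ and $|\mu|\le0.1$. Then:

(a) $|\lambda|\le1.96$, $s|\lambda-\sqrt3|\le0.15$, $\operatorname{Re}\zeta\ge0$ and $\operatorname{Re}A\ge1$.

(b) $|A-1|\le0.053$, $|B|\le0.323$, $|L|\le2.026$ and $|\nu|\le2/s$.

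(c) $\ell=\lambda_0+\mu+O^*(0.025)$.

(d) If $w=r\omega^{\pm1}$ with $r\ge0$, then $|\tau|\le\max(r,1)+0.1$.

*Proof.* (a) We have $\lambda-\sqrt3=\mu+\frac1{15}\big((\sigma-\frac54)^2+0.293\ldots\big)$. Hence
$$|\lambda-\sqrt3|\le0.1+\tfrac1{15}\left(s^2-2.5s\cos\alpha+1.856\right)\le0.224 .$$
The middle expression multiplied by $s$ increases with $s$. It is below $0.15$ on the outer arcs of both sectors. The same expression gives
$$|\lambda-\sqrt3|+7s/54\le0.3\le\sqrt3\cos2\alpha.$$
Thus $\operatorname{Re}\zeta\ge7s^3/54$, and so $\operatorname{Re}A\ge1$.

(b) These bounds follow from $|\lambda\sigma|\le1.917$ and $L=\lambda_0+\sigma^2/15+\mu$. The exponent in $\nu$ has modulus at most $0.666$.

(c) Since $\operatorname{Re}A\ge1$, Taylor's formula gives
$$\ell=L-\tfrac13L(A-1)-\tfrac12B^2+O^*(0.005).$$
Also
$$\tfrac13L(A-1)=\frac{\lambda^2\sigma^2}{120}+O^*(0.0052),\qquad \tfrac12B^2=\frac{\lambda^2\sigma^2}{72}+O^*(0.001).$$
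Therefore $\ell=\lambda_0+\mu-\sigma^2(\lambda^2-3)/45+O^*(0.012)$. By (a), $|\sigma^2(\lambda^2-3)|/45\le0.013$.

(d) We have $|\tau|\le|w+BA^{-2/3}|$ and $BA^{-2/3}=\sqrt3\sigma/6+O^*(0.04)$. The quantity $|w+\sqrt3\sigma/6|^2$ is at most $r^2+0.087$ on $\Sigma$, and at most $r^2+0.071r+0.041$ on $\Sigma'$. Both are at most $(\max(r,1)+0.06)^2$. ∎

### 3.2. The central integral

Let $v_\pm=V(0.4e^{i\alpha}\omega^{\pm1})$. These points correspond to $\tau=R\omega^{\pm1}$. Define
$$\Phi_c=\frac\nu\kappa\int_{v_-}^{v_+}f(v)\,dv .$$

**Lemma 9.** For $\sigma\in\Sigma\cup\Sigma'$ and $|\mu|\le0.1$, we have $|\Phi_c-\mu|\le0.032+0.043s^3$.

*Proof.* Split the integral at $w=0$. By conjugation it suffices to treat the upper half. Follow $w=r\omega$ for $0\le r\le R-0.1$, and then go straight to the point $\tau=R\omega$. By Lemma 8(d), this path stays in $|\tau|\le R$.

On the ray, Lemma 8(c) gives
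$$|e^{-w^3/6-\ell w}|\le W(r):=e^{-r^3/6+1.06r}.$$
Using (6), we bound the difference from the upper half of $I(\ell)$ in three parts.

*The range $r\le4$.* Let $G(r)=e^{\eta(r+0.1)}-1$. By (5),
$$|e^{-\mathcal E}-1|\le(s/1.02)^3G(\max(r,1)).$$
We have $G(1)<0.0005$, $G(2)<0.0163$ and $G(4)<2.125$. Since $G$ is convex and $W\le2.8$,
$$\int_0^2W(r)G(\max(r,1))\,dr\le0.025.$$
The Taylor coefficients of $G$ are nonnegative, so $G(r)/r^7$ is convex in $\log r$. Hence $G(r)\le1.3\cdot10^{-4}r^7$ on $[2,4]$. Using $1.06r\le2.06+r^3/24$, we obtain
$$\int_2^4WG\,dr\le1.3\cdot10^{-4}e^{2.06}\int_0^\infty r^7e^{-r^3/8}dr\le0.131,$$
because the last integral equals $\frac{256}3\Gamma(8/3)$. This range contributes at most $0.156(s/1.02)^3\le0.148s^3$.

*The range $r\ge4$.* The rest of the ray and the omitted part of $I(\ell)$ together contribute at most
$$\int_4^\infty W(r)\,e^{0.0273(r+0.1)^3+0.09}\,dr\le0.003 .$$
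Here the total exponent is below $-4.45$ at $r=4$, and its derivative is below $-5.5$ for $r\ge4$.

*The final segment.* By Lemma 8(b), it has length at most $0.11R$, and $|w-R\omega|\le0.087R$ on it. Thus $\operatorname{Re}w^3\ge(2-1.087^3)R^3$ and $-\operatorname{Re}(\ell w)\le1.24R$. By (5), the segment contributes at most
$$0.11R\exp(-0.0919R^3+1.24R+0.09)\le0.014\qquad(R\ge4.7).$$

Adding both halves gives
$$|\Phi_c-I(\ell)/\kappa|\le2(0.017+0.148s^3)/6.99.$$
Finally, $|I(\ell)/\kappa-\mu|\le0.027$ by (4) and Lemma 8(c). ∎

### 3.3. The tails

For $\sigma\in\Sigma$, attach the rays $v_\pm+ue^{i\alpha}\omega^{\pm1}$, $u\ge0$, to the central path. This gives an infinite contour $\mathcal C$, oriented upwards. Let $T$ be the contribution of these two rays to $\frac\nu\kappa\int_{\mathcal C}f\,dv$.

**Lemma 10.** We have $|T|\le0.007$. If $\alpha=\pi/6$ and $s\le0.7$, then $|T|\le1.2e^{-11/s^3}$.

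*Proof.* By conjugation we consider only the upper ray. Put $\gamma=\alpha+2\pi/3\in[\pi/2,5\pi/6]$ and $c=-\cos\gamma$. On this ray,
$$v=e^{i\gamma}(U+u),\qquad U=4.8-1.92e^{i\gamma}+0.4608e^{2i\gamma},$$
and
$$-s^3\log|f|=\operatorname{Re}\big(e^{-3i\gamma}\psi(v)\big)+\operatorname{Re}\big(s^2\lambda\omega(U+u)\big).$$

Direct expansion gives $\operatorname{Re}v\le1.92-3.4c$, so $|e^v|\le6.83$. It also gives
$$-\operatorname{Re}\big(e^{-3i\gamma}(1+v+\tfrac12v^2)\big)=Q(c)+(2.92+5.2608c-2c^2)u+\tfrac12cu^2,$$
where the cubic $Q$ satisfies
$$Q(c)\ge12.67+10.33c-7.84c^2+4.42c^3\ge12.67+6.8c .$$

At $\gamma=\pi/2$ we have $U=4.3392-1.92i$. Moreover $|dU/d\gamma|\le2.8416$ and $\gamma-\pi/2\le1.21c$. Since $s^2\lambda=\sqrt3s^2+O^*(0.15s)$, it follows that
$$\operatorname{Re}\big(s^2\lambda\omega(U+u)\big)\ge\begin{cases}-1.64-6.8c-1.06u,&s\le1.02,\\-0.93-3.3c-0.53u,&s\le0.7.\end{cases}$$
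Hence $-s^3\log|f|\ge4.2+1.86u$, and
$$|T|\le\frac{4s^2}{6.99\cdot1.86}e^{-4.2/s^3}\le0.007 .$$

Now let $\alpha=\pi/6$ and $s\le0.7$. The two rays correspond to $c=\sqrt3/2$ and, after conjugation, $c=0$. In the first case $|e^v|\le1$. In the second,
$$\operatorname{Re}(e^{-3i\gamma}e^v)=-e^{1.92}\sin(4.3392+u)\ge-6.83\min\{1,(u-1.94)_+\}.$$
In both cases $-s^3\log|f|\ge11+u/4$, which gives the second bound. ∎

*Proof of Proposition 6.* Suppose first that $|\alpha|<\pi/6$. On $\mathcal C$ the function $e^v$ is bounded, and the ends of $\mathcal C$ lie in the two sectors where $e^{v^2/2\epsilon}$ decays. We may therefore expand $\exp(-e^v/\epsilon)$ and integrate termwise, using
$$\int_{\mathcal C}e^{(v^2/2+bv)/\epsilon}dv=i\sqrt{2\pi\epsilon}\,e^{-b^2/2\epsilon},\qquad b=1-\zeta+k\epsilon .$$
The result is
$$\Phi:=\Phi_c+T=\frac{i\nu\sqrt{2\pi\epsilon}}\kappa\exp\Big(\frac{1+2\zeta-\zeta^2}{2\epsilon}\Big)E\big(x(\mu,\sigma),e^{-\epsilon}\big).\tag{7}$$
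The tail bound and dominated convergence extend (7) to $|\alpha|=\pi/6$. By Lemmas 9 and 10,
$$|\Phi-\mu|\le0.039+0.043s^3<0.085\qquad(|\mu|\le0.1).\tag{8}$$
Rouché's theorem completes the proof. ∎

## 4. Proof of Theorem 1

**Joining the two zeros.** Suppose $|y|\le1$, $\operatorname{Re}y\ge\frac12$ and $y\ne1$. Put $\epsilon=-\log y$ and $\theta=\operatorname{Im}\epsilon$. Then $|\theta|\le\pi/3$ and
$$0\le\operatorname{Re}\epsilon\le\log(2\cos\theta)\le\log2-\theta^2/2.$$
Hence $|\epsilon|^2\le1.118<1.02^6$, and Proposition 6 applies.

Propositions 5 and 6 thus give continuous simple zeros on the two sides of the chord $\operatorname{Re}y=\frac12$. We have $E(1.45,\frac12)>0>E(1.5,\frac12)$. For $y=\frac12$, the interval $[1.45,1.5]$ lies in both $|x-x_*|<0.1$ and $|\mu|<0.04$. So the two zeros agree at $y=\frac12$. By simplicity, the set where they agree is open and closed in the chord, so they agree on all of it.

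We obtain a continuous simple zero on $\{|y|\le1\}\setminus\{1\}$. By the implicit function theorem it is holomorphic in $|y|<1$. Its Taylor series is the unique formal root $\xi$.

**The real part on the circle.** For $y=e^{-i\theta}$, define a closed domain $\Omega_\theta$ containing $\xi(y)$ as follows:

- for $\pi/3<\theta\le\pi$, it is the disc $|x-x_*|\le0.1$;
- for $0<\theta\le\pi/3$, it is the image of $|\mu|\le0.1$ under (3), with $\epsilon=i\theta$.

We claim that
$$\operatorname{Re}x\ge0.64\qquad(x\in\Omega_\theta).\tag{9}$$
In the first case this is immediate, since $\operatorname{Re}x_*=\frac34$.

In the second case, put $S=s^2=\theta^{2/3}<1.032$. Then $\zeta-\epsilon/2=g_1+ig_2+\mu\sigma^2$, where
$$g_1=S\left(\tfrac12\lambda_0-\tfrac1{30}S\right)\ge0.89S,$$
$$g_2=S\left(\tfrac{\sqrt3}2\lambda_0-\tfrac23s+\tfrac{\sqrt3}{30}S\right)\in[0.989S,\tfrac\pi2].$$
Consequently
$$\operatorname{Re}x\ge\frac{e^{g_1-1}}{s^3}\left(\sin g_2-e^{S/10}+1\right)\ge e^{0.89S-1}S^{-1/2}(0.883-0.162S^2).$$
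The logarithmic derivative of the last expression is at most
$$0.89-\frac1{2S}-0.366S-0.067S^3\le1.024-\frac1{2S}-0.567S<0,$$
where we used $S^3\ge3S-2$. At $S=1.032$ the expression exceeds $0.644$. This proves (9). By conjugation, $\operatorname{Re}\xi\ge0.64$ on the unit circle minus the point $1$.

**The coefficients.** Let
$$g(y)=\xi(y)-\frac1{2e}\,\frac{1+y}{1-y}-0.64 .$$
By (3), $g=O(|1-y|^{-1/3})$. So $g$ lies in the Hardy space $H^1$ and is the Poisson integral of its boundary values. On the circle, $\operatorname{Re}g=\operatorname{Re}\xi-0.64\ge0$. Hence $\operatorname{Re}g\ge0$ in the disc, and therefore $\operatorname{Re}\xi\ge0.64$ there. For $n\ge1$,
$$\left|a_n-\frac1e\right|=\left|\frac1\pi\int_{-\pi}^\pi\operatorname{Re}g(e^{i\theta})\,e^{-in\theta}d\theta\right|\le2g(0)=0.72-\frac1e .$$
This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Fix $n\ge2^{16}$. Put $N=\log n>11.09$ and $h=3N/n<0.00051$. Write $M(\epsilon)=1/\xi(e^{-\epsilon})$. Then
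$$p_n=-\frac1\pi\operatorname{Im}\int_0^{i\pi}M(\epsilon)e^{n\epsilon}\,d\epsilon .\tag{10}$$
We approximate $M$ by two functions that continue holomorphically to $\operatorname{Re}\epsilon=-h$, where $|e^{n\epsilon}|=n^{-3}$.

We use the following consequence of Rouché's theorem and Schwarz's lemma.

> (∗) Let $F$ and $G$ be holomorphic on a closed Jordan domain in which $F$ has a single, simple zero. Suppose $|F|\ge m>\delta\ge|G|$ on the boundary. Then $F+tG$ has a single zero for $|t|<m/\delta$, depending holomorphically on $t$. The values of a holomorphic function bounded by $b$ at the zeros for $t=0$ and $t=1$ differ by at most $2b\delta/m$.

**The approximation near $\epsilon=0$.** Freeze the endpoints of the central integral at their values for $\alpha=\pi/6$:
$$\Phi_0=\frac\nu\kappa\int_{V(-0.4i)}^{V(0.4e^{5\pi i/6})}f(v)\,dv .$$
This is holomorphic in $(\mu,\sigma)$. For $s\le0.7$ and $\pi/6\le\alpha\le2\pi/9$, it differs from $\Phi_c$ by integrals over two arcs of $|z|=0.4$. On these arcs, $|\arg\tau^3|\le\pi/6$ and $|\tau|=R\ge6.85$. Lemma 7 gives $|f|\le\exp(-0.117R^3+3R)$ there, so the arcs contribute less than $0.001$. By Lemma 9, $|\Phi_0-\mu|\le0.05$.

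Let $\mu_0(\sigma)$ be the unique zero of $\Phi_0$ in $|\mu|<0.1$, and put $M_0=1/x(\mu_0,\sigma)$. This is holomorphic for $0<|\epsilon|\le0.343$ and $\pi/2\le\arg\epsilon\le2\pi/3$. Since $\operatorname{Re}\zeta\ge0$, we have $|1/x|\le e|\epsilon|<1$ in this range.

On the imaginary axis $\Phi=\Phi_0+T$. Hence Lemma 10 and (∗) give
$$|M(i\theta)-M_0(i\theta)|\le48n^{-3}\qquad(0<\theta\le3.66/N).\tag{11}$$

**The approximation away from $\epsilon=0$.** Let $E_K$ be the sum of the terms of $E$ with $k\le K=\lceil4N\rceil$.

First suppose $3.5/N\le\theta\le\pi/3$. At $\epsilon=i\theta$ we have
$$0.79s^2\le\operatorname{Re}\zeta\le1.03s^2,\qquad0\le\operatorname{Im}\zeta\le1.71s^2.$$
In particular $\operatorname{Im}(\zeta-\zeta^2/2)\le0.55$. By (7) and (8), on $\partial\Omega_\theta$,
$$|E(x,e^{-i\theta})|\ge1.38(0.061-0.043\theta)e^{-0.55/\theta}\ge0.065\,n^{-0.16}.\tag{12}$$
The second inequality need only be checked at the two endpoints, since the middle expression is log-concave in $\theta$.

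On $\Omega_\theta$ we also have $|x|\le e^{1.03s^2-1}/\theta$. This bound decreases with $\theta$, so $|x|\le0.17N$. Put $X=0.175N\ge|x|e^{hK/2}$. The terms with $k>K$ sum to at most $2(eX/K)^K\le n^{-8}$. Thus, for $0\le a\le h$,
$$|E_K(x,e^{a-i\theta})-E(x,e^{-i\theta})|\le\tfrac12hX^2e^X+n^{-8}\le0.047N^3n^{-0.825}.$$
This is smaller than the bound in (12) at $n=2^{16}$, and hence for all larger $n$.

For $\pi/3\le\theta\le\pi$, use the discs of Proposition 5 and take $X=1$. The difference is then below $0.001$, while $|E|\ge0.003$ on the boundary.

So $E_K(\cdot,e^{-\epsilon})$ has a unique simple zero in $\Omega_\theta$ throughout the rectangle
$$-h\le\operatorname{Re}\epsilon\le0,\qquad3.5/N\le\theta=\operatorname{Im}\epsilon\le\pi.$$
At $\theta=\pi/3$ the two choices of domain give the same zero, because both are reached from $\xi$ by following the simple zero of $(1-t)E+tE_K$.

Let $M_1(\epsilon)$ be the reciprocal of this zero. It is holomorphic, satisfies $|M_1|\le1.6$ by (9), and is real for $\theta=\pi$. By (∗),
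$$|M(i\theta)-M_1(i\theta)|\le4n^{-7}\qquad(3.5/N\le\theta\le\pi).\tag{13}$$

**Matching the approximations.** Let $\theta_1=3.58/N$. On the rectangle $-h\le\operatorname{Re}\epsilon\le0$, $|\operatorname{Im}\epsilon-\theta_1|\le0.08/N$, consider
$$(M_0-M_1)\exp\left(n\epsilon+(\epsilon-i\theta_1)^2/h^2\right).$$
On the right side its modulus is at most $49n^{-3}$, by (11) and (13). On the other three sides it is at most $2.6e\,n^{-3}$, because $e^{-nh}=n^{-3}$ and $(0.08/(Nh))^2\ge3N$. The maximum principle gives
$$|(M_0-M_1)e^{n\epsilon}|\le49n^{-3}\qquad\text{on }[-h+i\theta_1,\ i\theta_1].\tag{14}$$

**Shifting the contour.** In (10), replace $M$ by $M_0$ below $i\theta_1$ and by $M_1$ above it. Put $\epsilon_1=2he^{2\pi i/3}$. Deform the two paths to
$$0\to\epsilon_1\to-h+i\theta_1\to i\theta_1,\qquad i\theta_1\to-h+i\theta_1\to-h+i\pi\to i\pi .$$
The last segment contributes a real number. The replacement costs at most $15.6n^{-3}$. The vertical segments contribute at most $1.6\pi n^{-3}$. By (14), the two segments at height $\theta_1$ together contribute at most $49hn^{-3}$. Therefore
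$$\pi p_n=-\operatorname{Im}\int_0^{\epsilon_1}M_0e^{n\epsilon}d\epsilon+O^*(21n^{-3}).$$

On the remaining segment $s\le0.101$, so (3) gives
$$M_0=e\,\epsilon\exp(\epsilon/2-\lambda\sigma^2)=e\left(\epsilon+\tfrac23\epsilon^2-\lambda_0\epsilon^{5/3}+O^*(0.13|\epsilon|^{5/3})\right).$$
Extending the integrals of the three explicit terms to infinity costs less than $n^{-4}$. We have
$$\int_0^{\infty\omega}\epsilon^be^{n\epsilon}d\epsilon=e^{i\pi(b+1)}\Gamma(b+1)n^{-b-1},$$
which is real for $b=1,2$. Hence
$$n^{8/3}p_n\ge\frac{e\,\Gamma(8/3)}\pi\left(\frac{\sqrt3}2\lambda_0-0.13\cdot2^{8/3}\right)-7n^{-1/3}>1.01-0.18>0.8 .$$
This proves Theorem 2. ∎

## 6. Proof of Theorem 3

Let
$$\varphi(v)=\frac{\psi(v)}{v^3}=\frac12\int_0^1(1-u)^2e^{uv}\,du.$$
On $\operatorname{Re}v\le0$, this function and each of its derivatives are bounded. For real $b$,
$$\operatorname{Re}\varphi(ib)=(b-\sin b)/b^3\ge c/(1+b^2)$$
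with some $c>0$. The minimum principle then gives, on the left half-plane,
$$\operatorname{Re}\varphi(v)\ge c\operatorname{Re}\frac1{1-v}\ge\frac c{(1+|v|)^2}.$$

Integrating along the two rays $t=r\omega^{\pm1}$, define
$$\mathcal A(\lambda,\sigma)=\int_{\infty\bar\omega}^{\infty\omega}\exp\left(-t^3\varphi(\sigma t)-\lambda t\right)dt .$$
The computation that gave (7) shows that $\mathcal A$ is a nonzero multiple of $E(x,e^{-\epsilon})$ for $|\alpha|<\pi/6$. For small $s$ and $|\lambda|\le2$, the integrand is uniformly $O(e^{-r})$. So every partial derivative of $\mathcal A$ is bounded, and $\mathcal A\to I(\lambda)$ as $\sigma\to0$.

The zero $\lambda(\sigma)$ of Proposition 6 therefore tends to $\lambda_0$, and $\partial_\lambda\mathcal A\to\kappa\ne0$ there. Implicit differentiation shows that every derivative of $\lambda(\sigma)$ is bounded near $0$.

Put $\delta=(1-y)^{1/3}=\sigma(1+O(\sigma^3))$. By (3), there are complete, termwise differentiable asymptotic expansions
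$$\xi\sim e^{-1}\left(\delta^{-3}+\lambda_0\delta^{-1}+c_0+c_1\delta+\cdots\right),$$
$$1/\xi\sim e\left(\delta^3-\lambda_0\delta^5+c_6'\delta^6+c_7'\delta^7+\cdots\right).$$
At every other point of the circle, $\xi$ and $1/\xi$ are smooth up to the boundary. This holds because $E$ is smooth on $\mathbb C\times\{|y|\le1\}$ and the zero is simple.

Subtracting sufficiently many terms leaves remainders with bounded fourth derivative in the disc. Their coefficients are $O(n^{-4})$. The theorem follows from
$$[y^n](1-y)^b=\frac{n^{-b-1}}{\Gamma(-b)}\left(1+O(1/n)\right).\qquad∎$$

## 7. Proof of Theorem 4

Write $[j]=1+q+\dots+q^{j-1}$, and put
$$b=\frac y{1+q},\qquad c_k=\prod_{j=1}^k\frac{(1+q)^{j-1}}{[j]}.$$
For $-1<q\le0$ and $j\ge2$, we have $[j]\ge1+q\ge(1+q)^{j-1}$. Hence
$$1=c_0=c_1=c_2\ge c_3\ge c_4\ge\dots>0.$$
In this section $\xi=\xi(y,q)$, regarded as a series in $b$. It satisfies $\sum_k c_k(-\xi)^kb^{k(k-1)/2}=0$.

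Let $Z=\xi-1-b\xi-b^2\xi^2$. Then
$$\xi=\frac{1+Z+b^2\xi^2}{1-b}.\tag{15}$$
Since $-(1-b\xi)Z=1-\xi+b\xi^2-b^3\xi^3$, the root equation becomes
$$\frac Z\xi=\frac1{1-b\xi}\Big[(1-c_3)b^3\xi^2+\sum_{k=4,6,8,\dots}b^{k(k-1)/2}\xi^{k-2}\left(c_k\xi-c_{k+1}b^k\xi^2\right)\Big].\tag{16}$$

Suppose that $Z$ has nonnegative coefficients in degrees below $m$. By (15), the same holds for $\xi$, and for $\xi-b^k\xi^2$ whenever $k\ge2$. By (16), both $Z/\xi$ and $Z$ then have nonnegative coefficients in degrees below $m+3$. By induction, all these series have nonnegative coefficients.

Equation (15) now shows that every coefficient of $\xi$ is positive. Finally,
$$1-1/\xi=b+b^2\xi+Z/\xi,$$
so this series has positive coefficients in every positive degree. ∎

At $q=0$ this also reproves Theorems 1.1 and 1.2 of [1] without $q$-series identities.
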